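\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title{Zeros of Faber polynomials for algebraic and arbitrary exterior maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_n$ be the normalized counting measure of the zeros of the $n$-th Faber polynomial of a continuum $K$. We attach to $K$ an explicit one-parameter family of measures $\nu_r$. When the exterior conformal map is algebraic, we show that $\mu_n$ is asymptotic, along the full sequence, to an explicit member of this family, and we decide when $\{\mu_n\}$ converges. The Joukowski airfoils of Levenberg and Wielonsky correspond to a rational map with one finite pole. For an arbitrary continuum we determine the asymptotics of $\mu_n$ outside a set of degrees of density zero. No better bound on this set is possible, even if $\partial K$ is analytic except for one outward cusp.
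\end{abstract}

\section{Faber polynomials and their zeros}

Let $K\subset\C$ be a compact connected set, not a point, whose complement $\Omega$ in $\overline\C$ is connected. Let $\Phi$ map $\Omega$ conformally onto the exterior of the unit circle $\T$, with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$, and let $\Psi=\Phi^{-1}$. The {\it Faber polynomials} are determined by $F_n(z)=\Phi(z)^n+\OO(1/z)$ at infinity, and they satisfy
\begin{equation}\label{gen}
\frac{\Psi'(w)}{\Psi(w)-z}=\sum_{n\ge0}\frac{F_n(z)}{w^{n+1}},\qquad
\frac1{\Psi(w)-z}=\sum_{n\ge1}\frac{F_n'(z)}{nw^n}.
\end{equation}
We put $u_n:=\frac1n\log|F_n|$, so that $\mu_n:=\frac1{2\pi}\Delta u_n$ is the normalized counting measure of the zeros. The zeros are bounded. Hence every subsequence has a further subsequence along which $u_n$ tends in $L^1_{\rm loc}$ to a subharmonic function $u$, and $\mu_n\to\frac1{2\pi}\Delta u$ weak-*.

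Let $\rho\in[0,1]$ be the least number such that $\Psi$ is holomorphic in $\rho<|w|<\infty$, and let $C_0$ be the set of values which it omits there. Let $M_\rho(z)$ be the largest modulus of a solution of $\Psi(w)=z$, with $M_\rho=\rho$ on $C_0$, and let $\nu_\rho:=\frac1{2\pi}\Delta\log M_\rho$. For $\rho=1$ this is the equilibrium measure $\mu_K$. The basic result, which continues work of Ullman \cite{U}, is due to Kuijlaars and Saff.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{KS}}]\label{ks}
If the interior of $C_0$ is empty, then $\mu_n\to\nu_\rho$. If it is connected, then some subsequence of $\{\mu_n\}$ tends to $\nu_\rho$.
\end{theorem}

Convergence of the whole sequence to $\mu_K$ was proved by Mi\~na-D\'iaz \cite{MD} for a class of piecewise analytic Jordan curves with $\rho=1$, and by Saff and Stylianopoulos \cite{SS} for regions with an inward corner. When the only singularities of $\partial K$ are outward cusps, one may have $\rho<1$. Here He and Saff \cite{HS} treated hypocycloids. Levenberg and Wielonsky \cite{LW} found the limit of the full sequence for Joukowski airfoils, and pointed out that general regions with outward cusps were not understood.

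In Section 2 we embed $\nu_\rho$ in a family $\{\nu_r\}$ which takes account of cancellation among the singularities of $\Psi$. With it we describe $\mu_n$ for {\it all} large $n$ when $\Psi$ is algebraic (Theorem \ref{algthm}), and for {\it almost all} $n$ with no hypothesis on $K$ (Theorem \ref{genthm}). The second result includes the residue classes on which the limit is not $\nu_\rho$; these can give infinitely many different limits. In Section 5 we show that its exceptional set cannot be made smaller, and that a region with a single outward cusp can have a continuum of limit measures. We deal only with weak-* limits, whereas \cite{LW} also locates every zero in the case of airfoils.

The dominant root argument of Section 2 goes back to \cite{U,KS}; see also Sokal \cite{So} for finite sums of powers. In Section 4, the use of Hankel determinants to detect continuation is in the tradition of Hadamard, and the use of a discriminant as a cut-off is modelled on Rad\'o's theorem.

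\section{Rotations and poles: the set-up}

For $n\ge1$ consider the monic polynomial in $z$
$$\Pi_n(w,z):=\prod_{\omega^n=1}\bigl(z-\Psi(\omega w)\bigr).$$
Let $\rho_n\in[0,\rho]$ be the least number such that its coefficients extend meromorphically to $|w|>\rho_n$. A {\it pole} of $\Pi_n$ is a finite pole of one of the coefficients in this domain, counted with the largest order which occurs. These multiplicities add when monic polynomials are multiplied. Multiply $\Pi_n$ by a holomorphic function of $w$ whose zeros are exactly the poles. The zeros of the product form an analytic curve $\VV_n\subset\{|w|>\rho_n\}\times\C$, with no component on which $w$ or $z$ is constant. We write $\VV_n(z)$ for its fibre over $z$, with multiplicities.

By univalence of $\Psi$ near infinity,
\begin{equation}\label{res}
\mathop{\rm Resultant}\bigl(\Pi_g(w,\cdot),\Pi_g(\omega w,\cdot)\bigr)\not\equiv0
\qquad\text{if }|\omega|=1,\ \omega^g\ne1 .
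\end{equation}

\begin{lemma}\label{basic}
{\rm(a)} We have $\rho_{\gcd(n,k)}=\max(\rho_n,\rho_k)$. Thus each of the sets $\{n:\rho_n\le r\}$ and $\{n:\rho_n<r\}$ is empty or consists of the multiples of one integer.

{\rm(b)} For almost every $z$, the points of $\VV_g(z)$ are simple, and two of them have the same modulus only if they have the same $g$-th power.
\end{lemma}

\begin{proof}
If $g\mid n$, then $\Pi_n$ is a product of rotations of $\Pi_g$, so $\rho_n\le\rho_g$. Moreover $\Pi_{\gcd(n,k)}$ is the monic greatest common divisor of $\Pi_n$ and $\Pi_k$. Euclid's algorithm computes it in the field of functions meromorphic for $|w|>\max(\rho_n,\rho_k)$. This gives (a).

The discriminant of $\Pi_g(w,\cdot)$ is not identically zero. So, off a countable set, the points of $\VV_g(z)$ are simple and are locally nonconstant holomorphic functions of $z$. If two such functions have equal moduli on a set of positive area, their quotient is a constant $\omega$, and $\omega^g=1$ by (\ref{res}).
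\end{proof}

Given $r>\rho_\infty:=\inf\rho_n$, choose $g$ with $\rho_g<r$ and define
\begin{equation}\label{nu}
M_r(z):=\max\bigl(\{r\}\cup\{|w|:w\in\VV_g(z)\}\bigr),\qquad \nu_r:=\frac1{2\pi}\Delta\log M_r .
\end{equation}
This does not depend on $g$. Since $M_{r'}=\max(M_r,r')$ for $r'\ge r$, the definition extends to $r=\rho_\infty$ by a decreasing limit. Locally in $z$, the relevant points of $\VV_g(z)$ are the roots of a monic polynomial with holomorphic coefficients. Hence $M_r$ is continuous and $\log M_r$ is subharmonic. Near infinity $M_r=|\Phi|$. Thus $\nu_r$ is a probability measure which determines $M_r$ and depends continuously on $r$. For $r=\rho$ we recover the measure of Theorem \ref{ks}. Note that $\{M_r=t\}$ has zero area for $t>r$.

By (\ref{gen}), $\partial_w\Pi_g/\Pi_g=g\sum_{g\mid n}F_n(z)w^{-n-1}$. Let $\rho_g<r$ and $g\mid n$. Apply the residue theorem outside a circle of radius slightly less than $r$ which avoids the zeros and poles. We get
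\begin{equation}\label{sum}
F_n(z)=\frac1g\sum_{w\in\VV_g(z),\,|w|>r}w^n-s_n(r)+\OO(r^n),\qquad
s_n(r):=\frac1g\sum_{|p|>r}p^n ,
\end{equation}
where $p$ runs over the poles of $\Pi_g$. The error is uniform near each point of $\overline\C$, hence uniform in $z$. The number $s_n(r)$ does not depend on $g$.

\begin{lemma}\label{above}
Let $\rho_g<r$. If $u_n\to u$ and $|s_n(r)|^{1/n}\to s$ along a sequence of multiples of $g$, then $\max(u,\log r)=\log M_{\max(r,s)}$.
\end{lemma}

\begin{proof}
For almost every $z$, the first sum in (\ref{sum}) is empty, or is asymptotic to a single power $w^n$ with $|w|=M_r(z)\ne s$. So $\max(|F_n|^{1/n},r)\to M_{\max(r,s)}$ almost everywhere. Subharmonic functions which agree almost everywhere are equal.
\end{proof}

The difficulty is to decide whether $u$ can drop below the level $\log\rho_n$. We call an infinite sequence of degrees {\it deficient} if there are a disk $D$ and $q\in(0,1)$ such that all its members satisfy
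\begin{equation}\label{def}
|F_n|\le(q\rho_n)^n\quad\text{on }D .
\end{equation}

\begin{proposition}\label{reduce}
Let $\Lambda$ be a sequence of degrees with no deficient subsequence, and let $t_n\ge\rho_n$ be bounded. Suppose that for every $r$,
\begin{equation}\label{tn}
\max(r,|s_n(r)|^{1/n})-\max(r,t_n)\to0\qquad(n\in\Lambda,\ \rho_n<r).
\end{equation}
Then $\mu_n-\nu_{t_n}\to0$ weak-* along $\Lambda$.
\end{proposition}

\begin{proof}
We may assume that $u_n\to u$, $t_n\to t$ and $\rho_n\to r_*\le t$. Letting $r\downarrow r_*$ in Lemma \ref{above} gives $\max(u,\log r_*)=\log M_t$. If $u<\log r_*$ at some point, Hartogs' lemma produces a deficient subsequence. Hence $u=\log M_t$.
\end{proof}

We shall twice meet a deficient sequence of multiples of $g$ on which $\rho_n=\rho_g=r_*$. Then $r_*>0$, and we {\it normalize} $r_*=1$ by replacing $\Psi(w)$, $\Phi$, $F_n$ with $\Psi(r_*w)$, $\Phi/r_*$, $F_n/r_*^n$. Lemma \ref{above}, applied on $D$ for all $r>1$, shows that along this sequence
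\begin{equation}\label{nopoles}
s_n(r)=\OO(r^n)\ \text{ for every }r>1,\qquad \VV_g(z)=\emptyset\ \text{ for }z\in D .
\end{equation}

\section{Zero distribution: the algebraic case}

In this section $R(w,\Psi(w))=0$ for an irreducible polynomial $R$. Nothing is assumed about the shape of $K$. Each nonzero $\rho_n$ is the modulus of one of the finitely many singular points of this algebraic function, so $\rho_n$ takes finitely many values. Each $\Pi_n$ has finitely many poles $p$, and we put
$$s_n:=\frac1n\sum_pp^n,\qquad \hat r_n:=\max\bigl(\rho_n,|s_n|^{1/n}\bigr).$$

\begin{theorem}\label{algthm}
If $\Psi$ is algebraic, then
$$\lim_{n\to\infty}(\mu_n-\nu_{\hat r_n})=0\quad\text{weak-*}.$$
Thus the limit points of $\{\mu_n\}$ are the measures $\nu_r$ with $r$ a limit point of $\{\hat r_n\}$. The sequence $\{\mu_n\}$ converges if and only if $C_0$ has empty interior or $\hat r_n\to\rho$, and its limit is then $\nu_\rho$.
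\end{theorem}

We need to know that different branches cannot cancel each other, even along a sparse sequence of degrees.

\begin{lemma}\label{indep}
Let $\psi_1,\dots,\psi_m$ be distinct nonconstant Puiseux series, convergent and bounded for $0<t\le\epsilon$. Let $c_{i,n}$ be bounded, and suppose that for some $C,\delta>0$ and along some sequence of $n$,
\begin{equation}\label{mom}
\sum_ic_{i,n}\int_0^\epsilon e^{-nt}\psi_i(t)^k\,\dd t=\OO(C^ke^{-\delta n})\quad\text{uniformly in }k\ge0 .
\end{equation}
Then $c_{i,n}\to0$ along this sequence.
\end{lemma}

\begin{proof}
We may decrease $\epsilon$ at the cost of changing $C$ and $\delta$. The function $\sum_ic_{i,n}\int_0^\epsilon e^{-nt}(\zeta-\psi_i(t))^{-1}\dd t$ is then uniformly bounded outside small disjoint disks about the values $\psi_i(0)$, and exponentially small near $\zeta=\infty$. By the two-constants theorem it is exponentially small on a circle around the disk about a given value $a$. Integrating against $(\zeta-a)^k$ gives (\ref{mom}) for the series $\psi_i-a$ with $\psi_i(0)=a$. So we may assume that $\psi_i(t)\sim a_it^{\alpha_i}$ with $\alpha_i>0$, and that $|\psi_i(t)|\le2|a_i|t^{\alpha_i}$ on $[0,\epsilon]$.

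Fix a small $x>0$. After the substitution $t=x\tau$, division by $x$ and subtraction of a constant, the phase $-t+x\log\psi_i(t)$ tends to $-\tau+\alpha_i\log\tau$ as $x\to0$. Hence it has a nondegenerate saddle point $t_i(x)\sim\alpha_ix$. A small local deformation of $[0,\epsilon]$ passes through this point and has there the unique maximum of the real part of the phase. With $\zeta_i(x)=\psi_i(t_i(x))$, the saddle point method gives
$$\int_0^\epsilon e^{-nt}\psi_i(t)^{\lceil xn\rceil+j}\,\dd t=I_{i,n}\bigl(\zeta_i^j+o(1)\bigr),\qquad 0\le j<m,$$
where $|I_{i,n}|^{1/n}\to|e^{-t_i}||\zeta_i|^x$. This limit tends to $1$ as $x\to0$.

The saddle point equation $x\psi_i'=\psi_i$ gives $t_i'(x)=x\zeta_i'(x)/\zeta_i(x)$. So $\zeta_i\equiv\zeta_k$ would imply $t_i\equiv t_k$, and then $\psi_i\equiv\psi_k$. By analyticity there are arbitrarily small $x$ for which the $\zeta_i$ are distinct. Inverting a Vandermonde matrix, we obtain $c_{i,n}I_{i,n}=\OO(C^{xn}e^{-\delta n})$. For small $x$ this forces $c_{i,n}\to0$.
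\end{proof}

\begin{proof}[Proof of Theorem \ref{algthm}]
Since $s_n-s_n(r)=\OO(r^n)$, the numbers $\hat r_n$ satisfy (\ref{tn}). It remains to exclude a deficient sequence. By Lemma \ref{basic}(a) we may suppose that it consists of multiples of $g$ with $\rho_n=\rho_g$, and we normalize this radius to be $1$.

Let $S\subset\T$ be a finite set which contains the singular points on $\T$ and is invariant under the $g$-th roots of unity. For small $\epsilon$, $\Pi_g$ continues to $|w|\ge e^{-\epsilon}$, cut along the segments $pe^{-t}$, $0\le t\le\epsilon$, $p\in S$. On the two sides of a cut, the roots of $\Pi_g(pe^{-t},\cdot)$ form two sets $\DD_p^\pm$, each of $g$ nonconstant Puiseux series in $t$. These sets depend only on $p^g$. Let $S'\subset S$ contain one point for each value of $p^g$, and for a series $\psi$ put
$$c_\psi(n):=\sum_{p\in S',\,\psi\in\DD_p^+}p^n-\sum_{p\in S',\,\psi\in\DD_p^-}p^n .$$
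Each of these two sums has at most one term. Otherwise a resultant as in (\ref{res}) would vanish along one side of a cut, hence identically. If $\psi\in\DD_p^+\cap\DD_{p'}^-$, then $R(w,z)$ and $R(\omega w,z)$ have a common branch for some $\omega$ with $\omega^g=(p'/p)^g$. They are then proportional, so $\omega$ and $p'/p$ are roots of unity. It follows that $|c_\psi(n)|$ takes finitely many values.

The values of all branches of $\Psi$ on $\T$ form a closed set of zero area. By this and (\ref{nopoles}), after decreasing $\epsilon$ and passing to a smaller disk $D$, the roots of $\Pi_g(w,\cdot)$ stay away from $D$ throughout the cut domain. By (\ref{gen}), $-gF_n'(z)/n$ is the coefficient of $w^{-n}$ in $\partial_z\Pi_g/\Pi_g$. Moving the contour to the boundary of the cut domain and using (\ref{def}), we find $\delta>0$ with
$$\sum_\psi c_\psi(n)\int_0^\epsilon\frac{e^{-nt}\,\dd t}{z-\psi(t)}=\OO(e^{-\delta n}),\qquad z\in D .$$
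Expanding about the center $z_1$ of $D$ gives (\ref{mom}) for the series $1/(\psi-z_1)$. The case $k=0$ holds because $\sum_\psi c_\psi(n)=0$. By Lemma \ref{indep}, all $c_\psi(n)$ vanish for large $n$ in our sequence.

For such $n$, each $\psi\in\DD_p^+$ lies in some $\DD_{p'}^-$ with $(p')^n=p^n$, and conversely. So $\Pi_n$, which is a product of rotations of $\Pi_g$, has the same roots on both sides of each of its cuts. Its coefficients are therefore single-valued and algebraic near $\T$, hence meromorphic. This contradicts $\rho_n=1$ and proves the first assertion.

We now drop the normalization. We have $\limsup\hat r_n\le\rho$, and equality holds. Indeed, if $\rho_1=\rho$, then $\rho_n=\rho$ infinitely often by Lemma \ref{basic}(a). If $\rho_1<\rho$, then $\Psi$ has poles on $|w|=\rho$, and $\limsup|s_n|^{1/n}=\rho$. Finally, for $r<\rho$ we have $\nu_r=\nu_\rho$ exactly when $M_r\ge\rho$ everywhere. This happens exactly when $C_0=\{M_r\le\rho\}$ has empty interior.
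\end{proof}

\begin{remark}
If $\Psi$ is rational, then $\rho_n=0$ and $s_n$ is the sum of the $n$-th powers of its finite poles. For an airfoil, $\Psi(w)=\frac12(\zeta+1/\zeta)$ with $\zeta=aw+b$. Thus $\hat r_n=|b/a|$, and
$$\mu_n\to\frac1{2\pi}\Delta\log\max\Bigl(|b|,\ |z-b+\sqrt{z^2-1}|,\ |z-b-\sqrt{z^2-1}|\Bigr).$$
This one formula covers the four cases of \cite{LW}. For the lemniscate $\Psi(w)=(w^k+1)^{1/k}$ we get $\hat r_n=0$ if $k\mid n$ and $\hat r_n=1$ otherwise, in agreement with \cite[Section 3]{MD}.
\end{remark}

\section{Zero distribution: the general case}

Now $K$ is arbitrary. Let $r_n$ be the largest $t>\rho_n$ such that the $n$-th powers of the poles of $\Pi_n$ on $|w|=t$ have a nonzero sum. If there is no such $t$, let $r_n:=\rho_n$.

\begin{theorem}\label{genthm}
For every $K$ there is a set $\EE$ of integers, of density zero, such that
$$\lim_{n\to\infty,\ n\notin\EE}(\mu_n-\nu_{r_n})=0\quad\text{weak-*}.$$
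\end{theorem}

We use Szemer\'edi's theorem \cite{Sz} in the following form: if a set of integers has positive upper density and $L$ is given, then for some $d\ge1$ the set contains $n,n+d,\dots,n+Ld$ for infinitely many $n$. This follows by applying the finite version to blocks of a fixed large length. We may take these $n$ congruent modulo $d$.

We shall show that a long progression of deficient degrees forces $\VV_g$ to continue past $|w|=\rho_g$. The following local statement is the main step.

\begin{lemma}\label{local}
Let $m,d\ge1$ and $\delta>0$. Let $n\to\infty$ along a sequence in one class modulo $d$, and put $g=\gcd(n,d)$. Let $U$ be a disk with center $z_0$. Let $\VV$ be a bounded analytic curve in $\{|w|>1\}\times U$, whose fibres are discrete, are invariant under the $g$-th roots of unity, and satisfy the conclusion of Lemma \ref{basic}(b).

For each $n$ let $y_0,\dots,y_{4m}$ be holomorphic in $U$, and put $\tilde y_i=y_i'/(n+di)$. Let $H$ be the matrix with rows $(y_i,\dots,y_{i+m})$ and $(\tilde y_i,\dots,\tilde y_{i+m})$, $0\le i\le3m$. Suppose that, uniformly in $U$,
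\begin{enumerate}
\item[\rm(i)] $y_i(z)=\frac1g\sum_{w\in\VV(z),\,|w|>r}w^{n+di}+\OO(r^n)$ for every $r>1$;
\item[\rm(ii)] the minors of $H$ of order $m+1$ are $\OO(e^{-3(m+1)\delta n})$.
\end{enumerate}
Then there are $\theta>0$, a disk $U'$ about $z_0$, and a monic polynomial $P(w,z)$ in $w$ with coefficients holomorphic in $U'$, whose zero set coincides with $\VV$ in $\{1<|w|<e^\theta\}\times U'$.
\end{lemma}

\begin{proof}
By (ii), the $y_i$ nearly satisfy a linear recurrence. Some of its characteristic roots may have nothing to do with $\VV$. We recognize the relevant ones by a mass which is nearly independent of $z$.

Shrinking $U$ and passing to Taylor polynomials, we may assume that the $y_i$ are polynomials of degree $\OO(n)$, bounded in $U$ by $e^{\OO(n)}$ together with two derivatives. Throughout, $n$ is large.

\medskip\noindent{\it Step 1: recurrences.}
Let $\|\cdot\|$ denote the largest modulus of a coefficient. Define functionals on polynomials in $\lambda$ of degree at most $4m$ by $\tau_z(\lambda^i)=y_i(z)$ and $\tilde\tau_z(\lambda^i)=\tilde y_i(z)$. Then
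\begin{equation}\label{ode}
\partial_z\tau_z(f)=\tilde\tau_z(nf+d\lambda f').
\end{equation}
Call $p$ {\it admissible at $z$} if $\deg p\le m$, $\|p\|=1$, and
$$|\tau_z(pf)|+|\tilde\tau_z(pf)|\le e^{-\delta n}\|f\|\qquad\text{whenever }\deg f\le3m .$$

Let $H_k$ be the largest modulus of a minor of $H(z)$ of order $k$, with $H_0=1$. By (ii) there is a first $k\le m$ with $H_{k+1}\le e^{-2\delta n}H_k$, and $H_k>0$. Take the first minor of order $k$ and modulus $H_k$, in some fixed ordering, and the first column outside it. Cramer's rule gives a vector $p_z$ supported on these $k+1$ columns, with entry $1$ in the extra column, such that $\|p_z\|=1$ and $\|Hp_z\|\le e^{-2\delta n}$. As a polynomial, $p_z$ is admissible at all points within distance $e^{-C_1n}$ of $z$, for a large constant $C_1$. It is given by one of boundedly many formulas, each rational in $z$ of degree $\OO(n)$.

Let $w_1,w_2,\dots$ represent the orbits of $\VV(z)$ under the $g$-th roots of unity, with multiplicity and by decreasing modulus. By (i),
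\begin{equation}\label{tau}
\tau_z(f)=\sum_{|w_a|>r}w_a^nf(w_a^d)+\OO(r^n\|f\|).
\end{equation}
There are at most $m$ orbits. Otherwise, by Hurwitz's theorem, there would be more than $m$ at some $z$ where their moduli are distinct. Take $r$ just below $|w_{m+1}|$, and apply (\ref{tau}) to $p_z$ times the Lagrange polynomials for $w_1^d,\dots,w_{m+1}^d$. We find that $p_z\to0$ at these $m+1$ points, contrary to $\|p_z\|=1$.

\medskip\noindent{\it Step 2: masses.}
By the {\it roots} of $p$ we mean the zeros of $w\mapsto p(w^d)$. Let $G$ be a union of boundedly many disks in $t\le|w|\le2$, where $t\ge1/2$. Suppose that $\partial G$ is at distance at least $\beta\in(0,1]$ from the roots of the admissible polynomials under consideration. Then $|p(w^d)|\ge{\rm const}\cdot\beta^{md}$ on $\partial G$. With $X_p=p(\lambda)^2/p(w^d)^2$, put
$$Q_p(\lambda):=\frac1{2\pi i}\int_{\partial G}\frac{1-X_p}{w^d-\lambda}\,w^{-n}\,\dd(w^d),\qquad \gamma(z,p,G):=\tau_z(Q_p).$$
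Here $Q_p$ is a polynomial of degree less than $2m$. Off the image of $\partial G$ under $w\mapsto w^d$,
\begin{equation}\label{interp}
Q_p(\lambda)=\sum_{w\in G,\ w^d=\lambda}w^{-n}+p(\lambda)^2\cdot(\text{a holomorphic function}).
\end{equation}
We call $\gamma$ the {\it mass} of $G$. It is a sum of residues at the roots in $G$, so it depends only on these roots, and additively. With $N=4md$ we have three estimates.

First, if $p_1$ and $p_2$ are admissible at $z$, then
\begin{equation}\label{m1}
\gamma(z,p_1,G)-\gamma(z,p_2,G)=\OO(e^{-\delta n}t^{-n}\beta^{-N}).
\end{equation}
Indeed, $X_{p_2}-X_{p_1}=X_{p_2}(1-X_{p_1})-X_{p_1}(1-X_{p_2})$. Hence $Q_{p_1}-Q_{p_2}=p_1f_1+p_2f_2$, with $\deg f_i\le3m$ and $\|f_i\|=\OO(t^{-n}\beta^{-N})$.

Second, if $z$ and an admissible $p$ vary differentiably, then
\begin{equation}\label{m2}
|\dd\gamma|=\OO(ne^{-\delta n}t^{-n}\beta^{-N})\,(|\dd z|+\|\dd p\|).
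\end{equation}
Indeed, $nQ_p+d\lambda Q_p'$ is divisible by $p$, because $n+d\lambda\partial_\lambda$ annihilates the sum in (\ref{interp}). The derivative of $Q_p$ with respect to $p$ is divisible by $p$ as well. Now use (\ref{ode}) and admissibility.

Third, fix $r>1$. Suppose that $\partial G$ is also at distance at least $\beta$ from the points $\omega w_a$ with $\omega^d=1$ and $|w_a|>r$. Summing over these points, we have
\begin{equation}\label{m3}
\gamma(z,p,G)=\sum_{\omega w_a\in G}\omega^{-n}+\OO(r^nt^{-n}\beta^{-N}).
\end{equation}
To see this, let $p_0=\prod_{|w_a|>r}(\lambda-w_a^d)$, which has degree at most $m$. Since $X_p-X_{pp_0}=X_p(1-X_{p_0})$, replacing $Q_p$ by $Q_{pp_0}$ causes an error as in (\ref{m1}). Then apply (\ref{tau}), and (\ref{interp}) for $pp_0$.

\medskip\noindent{\it Step 3: clusters.}
A {\it $\sigma$-cluster} of $p$ is a component of the union of the open disks of radius $\sigma$ about its roots. Its {\it center} is the lexicographically first root in it. It is {\it $\kappa$-heavy} if it meets $e^{-\kappa}\le|w|\le e^\kappa$ and its mass has modulus at least $e^{-\kappa n}$.

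Let $j(\kappa)$ be the largest number of $\kappa$-heavy $\sigma$-clusters of a polynomial admissible at $z$, taken over $n\ge1/\kappa$, $|z-z_0|\le\kappa$ and $e^{-\kappa n}\le\sigma\le\kappa$. This integer is monotone in $\kappa$, so it equals a constant $j$ for small $\kappa$. After passing to a subsequence, there are $\kappa_n\to0$, $z_n\to z_0$, $\sigma_n\in[e^{-\kappa_nn},\kappa_n]$, and polynomials $p_n$ admissible at $z_n$ which have $j$ $\kappa_n$-heavy $\sigma_n$-clusters.

Fix $\kappa<\min(1,\delta)/10$ such that $j(\kappa)=j$ and $\VV(z_0)$ avoids $1<|w|\le e^{3\kappa}$. Let $\theta>0$ be sufficiently small in terms of $\kappa,m,d$, and put
$$c=(N+2)\theta,\quad\sigma=e^{-\theta n},\quad l=\lfloor\theta n\rfloor,\quad\eta=e^{-\kappa l/2},\quad\cA=\{e^{-\kappa}\le|w|\le e^c\}.$$
Shrink $U$ so that its radius is less than $\kappa$ and $\VV(z)$ avoids $e^\theta\le|w|\le e^{2\kappa}$ for $z\in U$. From now on, cluster means $\sigma$-cluster and heavy means $\kappa$-heavy. There are never more than $j$ heavy clusters, and the other clusters meeting $\cA$ have mass $\OO(\sigma)$. For clusters near $\cA$, the $\OO$-terms in (\ref{m1}) and (\ref{m2}) are $\OO(\sigma)$. By (\ref{m3}) with $r=e^\theta$, clusters within $\OO(\sigma)$ of $|w|=e^c$ have mass $\OO(\sigma)$. If $j=0$, we put $P=1$ and go to Step 6.

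\medskip\noindent{\it Step 4: nearly holomorphic functions.}
For $j$ clusters with centers $\xi_i$ and masses $\gamma_i$, put
$$V=\prod_{i<k}(\xi_i-\xi_k)^2,\qquad E=\prod_i\xi_i,\qquad T=VE^l\prod_i\min(1,|\gamma_i|).$$
Fix a Lipschitz function $\chi:\C\to[0,1]$ with $\chi(1)=1$ which vanishes at $0$ and at the other $d$-th roots of unity. Let $h$ be $E$, or $E^l$, or a fixed power $V^k$ with $k\ge0$, or a coefficient of
\begin{equation}\label{poly}
\prod_i\bigl(w-\chi(\gamma_i)\xi_i\bigr).
\end{equation}
For $p$ admissible at $z$, let $B_h(z,p)$ be the sum of $hT$ over all sets of $j$ clusters with centers in $\cA$. We claim that there is a function $A_h$, holomorphic in the concentric disk $\frac12U$, such that
\begin{equation}\label{hol}
|A_h(z)-B_h(z,p)|\le\eta\qquad\text{for every $p$ admissible at }z .
\end{equation}

Call a quantity {\it negligible} if it is $\OO(n^Ce^{2jcl-\kappa l})$ for some $C$; it is then $o(\eta)$. For centers in $|w|\le e^c+\OO(\sigma)$, the function $hT$ and its Lipschitz constant in all variables are $\OO(ne^{2jcl})$. So changing the variables by $\OO(\sigma)$ has a negligible effect. A term $hT$ is negligible if a mass is $\OO(\sigma)$, if two centers are within $\OO(\sigma)$ of each other, or if a center is within $\OO(\sigma)$ of $\partial\cA$. In particular, only the term formed by $j$ heavy clusters can fail to be negligible.

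(a) {\it The dependence on $p$ is negligible.} Given $p_1$ and $p_2$, form the same sum with the clusters of $p_1p_2$. By (\ref{m1}), it makes a negligible difference whether their masses are computed with $p_1$ or with $p_2$. Suppose that $p_1$ has $j$ heavy clusters lying in distinct clusters of $p_1p_2$. Then corresponding centers and masses differ by $\OO(\sigma)$ whenever the term is not negligible, and all other terms are negligible. In every other case both sums are negligible. So the new sum differs negligibly from $B_h(z,p_1)$, and likewise from $B_h(z,p_2)$.

(b) {\it The function $B(z):=B_h(z,p_z)$ has negligible oscillation on disks of radius $e^{-C_1n}$.} By (a) we may use one polynomial on the whole disk. The masses then vary by $\OO(\sigma)$ if $C_1$ is large.

(c) {\it Variation along lines.} A horizontal or vertical chord of $U$ can be divided into $n^{\OO(1)}$ points and open intervals so that, on each interval, the following hold. The formula for $p_z$ is fixed, and its roots are holomorphic branches. Their division into clusters, the choice of centers, and the membership of the centers in $\cA$ are fixed. The real and imaginary parts of the roots and coefficients are monotone. Indeed, these conditions are semialgebraic, with boundedly many variables and polynomials, of degree $\OO(n)$. For such data a cylindrical decomposition has $n^{\OO(1)}$ cells \cite[Section 11.1]{BPR}.

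Let $\dot B(z)$ be the complex derivative obtained by letting the centers follow their branches, for the formula in use at $z$, while the masses are frozen. It is defined off a finite set and does not depend on the direction of the chord. By monotonicity, its integrals over chords are bounded in absolute value by a constant depending on $n$, and the same holds for $|\dot B|$. On each chord, $\dd B-\dot B\,\dd z$ has negligible total variation: use (\ref{m2}) on the intervals and (b) at their endpoints.

By Fubini's theorem, $\bar\partial B$ is therefore a measure whose total variation on any disk of radius $t$ is at most $t$ times a negligible quantity. Mollify $B$ at scale $e^{-C_1n}$, which changes it negligibly by (b). Summing over $\OO(n)$ dyadic annuli shows that the Cauchy transform over $\frac34U$ of the mollified $\bar\partial B$ is uniformly negligible. Subtracting this transform gives $A_h$ and proves (\ref{hol}).

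\medskip\noindent{\it Step 5: counting zeros.}
We have $|A_h|\le e^{3jcl}$. Each of the $j$ $\kappa_n$-heavy $\sigma_n$-clusters of $p_n$ contains a cluster with mass at least $e^{-o(n)}$ in modulus. The centers of these clusters approach $\T$ and are at least $e^{-o(n)}$ apart. Hence
$$|A_h(z_n)|\ge e^{-o(n)}\qquad\text{for }h=E,\ E^l,\ V^k .$$
We use Jensen's formula, Harnack's inequality and Cartan's lemma, as in the minimum modulus theorem \cite[Chapter I]{Le}. They give a constant $C_2$, depending only on $j$, with two properties. Each of these functions has at most $C_2cl$ zeros in $\frac14U$. For any six of them, there is a circle about $z_0$ in $\frac18U\setminus\frac1{16}U$ on which all six have modulus at least $e^{-C_2cl}$. Since $\theta$ is small, $C_2c<\kappa/4$.

Apply this to $h=1,V,V^k,V^{k'},E,E^l$. On the circle we have $A_h=hT(1+\OO(\eta^{1/2}))$, where $hT$ is formed with the heavy clusters. Let $a$ and $b$ be the winding numbers of $A_V/A_1$ and $A_E/A_1$. Note that $l\eta^{1/2}\to0$ and that $T/(VE^l)$ is positive. Hence the winding numbers of
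$$A_{V^{k'}}/A_1,\qquad A_{E^l}/A_1,\qquad A_{V^k}$$
are $k'a$, $lb$ and $(k+1)a+lb$. The first two are differences of numbers of zeros, so they are less than $l$ in modulus. Thus $b=0$ and $|a|\le l/k'$. As $k'$ is arbitrary, each $A_{V^k}$ has only $o(n)$ zeros in $\frac1{16}U$.

Harnack's inequality and Cartan's lemma now give $|A_1|,|A_{V^k}|\ge\eta^{1/2}$ in $\frac1{32}U$, outside disks whose radii have sum $o(1)$. Outside these disks there are $j$ heavy clusters with centers in $\cA$, and $|V|^k\ge\eta$. There, too, each coefficient $h$ of (\ref{poly}) is bounded and equals $A_h/A_1+o(1)$. Apply Cauchy's formula to $A_h/A_1$ inside a circle which avoids the exceptional disks, with these disks removed. The integral over the circle belongs to a normal family, and the remaining integrals tend to zero in $L^1$.

So, along a subsequence, (\ref{poly}) converges in measure on $U'=\frac1{64}U$ to a monic polynomial $P(w,z)$ with holomorphic coefficients. Passing to a further subsequence, we may assume that for almost every $z\in U'$ the convergence is pointwise and $|V|^{1/n}\to1$. The heavy centers are then at least $e^{-o(n)}$ apart.

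\medskip\noindent{\it Step 6: identifying the limit.}
Fix such a point $z$ at which the $|w_a|$ are distinct. Let $v_n\to v$ with $1<|v|\le e^c$. Choose $1<r<t<|v|$, and let $\beta=e^{-\epsilon n}$ with $0<\epsilon<\theta$ and $re^{N\epsilon}<t$. There is a disk $G$ about $v_n$, of radius comparable to $\beta$, to which (\ref{m3}) applies with $p=p_z$. It contains at most one heavy cluster, and its other clusters have mass $o(1)$. If $G$ contains a point $\omega w_a$, this point is $v$ and the mass of $G$ is $\omega^{-n}+o(1)$. Otherwise the mass is $o(1)$. Moreover $\omega^{-n}=1$ exactly when $\omega^g=1$, that is, when $v\in\VV(z)$.

Taking $v_n=v\in\VV(z)$, we find a heavy cluster with center tending to $v$ and mass tending to $1$. Thus $P(v,z)=0$. Conversely, a zero of $P(\cdot,z)$ in $|w|>1$ is the limit of $\chi(\gamma_i)\xi_i$ along a subsequence on which $v_n=\xi_i$ tends to some $v$ with $|v|>1$. Here $\chi(\gamma_i)$ stays away from $0$. Hence $v\in\VV(z)$ and $\chi(\gamma_i)\to1$, so the zero is $v$.

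The two curves thus have the same fibres in $1<|w|<e^\theta$ for almost every $z$. By Hurwitz's theorem they coincide there.
\end{proof}

\begin{proposition}\label{thin}
Every deficient sequence has density zero.
\end{proposition}

\begin{proof}
Suppose that (\ref{def}) holds on a set of positive upper density. By Lemma \ref{basic}(a), $\rho_n$ takes only finitely many values outside a set of arbitrarily small density. So we may assume that $\rho_n$ is constant on our set, and normalize it to be $1$.

Suppose that $n,n+d,\dots,n+4md$ belong to the set, and form $H$ from $y_i=F_{n+di}$. In $\Omega$ we have $H=H'+H''$, where $H'$ is formed from the powers $\Phi^{n+di}$. The matrix $H'$ has rank one, and $H''=\OO(1/z)$. Hence every minor of $H$, {\it whatever its order}, is a polynomial of degree at most $n+4md$. On $\frac12D$ the minors of order $k$ are $\OO(q^{kn})$. Let $K\subset\{|z|<R_0\}$. By Bernstein's lemma on the growth of polynomials, these minors are $\OO(C^nq^{kn})$ for $|z|\le2R_0$, where $C$ does not depend on $m$ or $d$.

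For $|z|\ge R_0$ we use instead the coordinate $1/z$ and the functions $y_i=F_{n+di}-\Phi^{n+di}$. Their matrix is $H''$, with the derivative rows multiplied by $-z^2$, and it is holomorphic at infinity. Since $H'$ has rank one, its minors of order $m+1$ are $\OO(C^nq^{mn})$ on $|z|=R_0$, with a larger $C$ which is still independent of $m$ and $d$. The maximum principle extends this bound to $|z|\ge R_0$.

Now choose $m$ with $Cq^m<1$. Then choose $d$, and infinitely many $n$ congruent modulo $d$, by Szemer\'edi's theorem with $L=4m$. For $g=\gcd(n,n+d)$, Lemma \ref{basic}(a) gives $\rho_g=1$. We have just verified (ii) of Lemma \ref{local} near every $z_0\in\overline\C$. Condition (i) follows from (\ref{sum}) and (\ref{nopoles}), with $\VV=\VV_g$. Near $z_0=\infty$ we omit the branches $\omega\Phi(z)$, and take the poles of $\Pi_g$ as the fibre over $\infty$.

Let $w_0\in\T$. We may divide each polynomial $P$ given by the lemma by the highest possible power of $w-w_0$. This shows that the set of $z\in\overline\C$ with $(w_0,z)$ in the closure of $\VV_g$ is discrete. Being compact, it is finite. Near each of these points, the Weierstrass preparation theorem describes $\{P=0\}$ by a polynomial in $z$, or in $1/z$, without repeated factors and with coefficients holomorphic near $w_0$. For generic $w$ near $w_0$ with $|w|>1$, the roots of these polynomials together are exactly the roots of $\Pi_g(w,\cdot)$, and all are simple. So the coefficients of $\Pi_g$ extend meromorphically to a disk about $w_0$. As $w_0$ is arbitrary, $\rho_g<1$, a contradiction.
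\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Fix $g$ and a circle $|w|=t$ which carries $k$ poles of $\Pi_g$. Let $S_n$ be the sum of their $n$-th powers. For $t'<t$ we claim that
\begin{equation}\label{small}
\{n:0<|S_n|\le(t')^n\}
\end{equation}
has density zero. Otherwise it contains $n,n+d,\dots,n+kd$ for infinitely many $n$ congruent modulo $d$. Group the poles by the value $\lambda=p^d$, and write $S_{n+di}=\sum_\lambda c_\lambda(n)\lambda^i$. A Vandermonde matrix gives $c_\lambda(n)=\OO((t')^n)$. But $|c_\lambda(n)|t^{-n}$ depends only on $n$ modulo $d$. So every $c_\lambda(n)$ vanishes and $S_n=0$, a contradiction.

Consider the sets (\ref{small}) with $t'$ rational, and the sets defined by (\ref{def}) with $q$ and the center and radius of $D$ rational. They form a countable family of sets of density zero, by the claim and Proposition \ref{thin}. There is therefore a set $\EE$ of density zero which contains all but finitely many elements of each. Its complement has no deficient subsequence and satisfies (\ref{tn}) with $t_n=r_n$. Proposition \ref{reduce} finishes the proof.
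\end{proof}

\begin{corollary}
For every $K$, $\mu_n\to\nu_\rho$ along a set of positive lower density. If $K$ is a Jordan region, then either $\rho=1$ and $\mu_n\to\mu_K$ along a set of density one, or $\rho<1$ and no subsequence tends to $\mu_K$.
\end{corollary}

\begin{proof}
If $\rho_1=\rho$, then $r_n=\rho$ except perhaps on the multiples of an integer $g\ge2$. If $\rho_1<\rho$, then $\Psi$ has $k\ge1$ poles on $|w|=\rho$. Their power sum cannot vanish for $k$ consecutive $n$. This proves the first statement.

For a Jordan region, $\Psi$ is continuous and injective on $|w|\ge1$. If $\rho_n<1$ for some $n$, the roots of $\Pi_n(w,\cdot)$ are simple for $w\in\T$, so $\Psi$ continues across $\T$. Hence $\rho=1$ implies $r_n=1$ for all $n$. If $\rho<r<1$, then every limit $u$ satisfies $u\le\log M_r$ by Lemma \ref{above}, and $M_r<1$ almost everywhere in the interior of $K$.
\end{proof}

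\begin{remark}
Let $d_k$ be the $k$-th prime and $\Psi(w)=w\prod_{k\ge1}(1-(10^kw)^{-d_k})^{-1}$. This map is univalent for $|w|>1$, since $\mathop{\rm Re}(w\Psi'/\Psi)>0$ there. Here $r_n=10^{-k}$, where $d_k$ is the least prime factor of $n$. Since $M_r(0)=r$, the measures $\nu_r$ are distinct. So infinitely many limits occur, each along a set of positive density.
\end{remark}

\section{One cusp and a continuum of limits}

The convergence found in \cite{LW} can already fail for a rational map of degree three. The same example shows that no rate can be attached to the density of $\EE$ in Theorem \ref{genthm}.

\begin{theorem}
Let $0<\epsilon_N\to0$. There is a Jordan region $K$, with $\Psi$ rational of degree three and $\partial K$ analytic except for one outward cusp, such that:
\begin{enumerate}
\item $r_n=\rho$ for all $n$;
\item the limit points of $\{\mu_n\}$ are the measures $\nu_r$, $0\le r\le\rho$, and these are distinct;
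\item if $\mu_n\to\nu_\rho$ outside a set $\EE$, then $\EE\cap[1,N]$ has at least $\epsilon_NN$ elements for infinitely many $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p=\rho e^{i\phi}$ put
$$\Psi(w)=\frac{w^3}{(w-p)(w-\bar p)},\qquad\frac{w\Psi'(w)}{\Psi(w)}=3-\frac1{1-p/w}-\frac1{1-\bar p/w}.$$
The real part $f(t)$ of the last expression at $w=e^{it}$ is even in $t$. For $p=1/3$ it is positive on $[-\pi,\pi]$, apart from a nondegenerate zero at $t=0$. For small $\phi$, the implicit function theorem gives $\rho$ near $1/3$ with $f(0)=0$, that is, $\Psi'(1)=0$. By continuity in $C^2$, $f$ is still positive elsewhere. So $\arg\Psi(e^{it})$ increases strictly, by $2\pi$ in all. Thus $\Psi$ is the exterior map of a Jordan region whose only singularity is an outward cusp at $\Psi(1)$.

We have $\hat r_n=\rho\,|2\cos n\phi|^{1/n}$. Since $M_r(0)=r$, the $\nu_r$ are distinct. Let $I\subset(0,1)$ be an open interval with rational endpoints and let $N_0\ge1$. Consider the conditions
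\begin{itemize}
\item $|\cos n\phi|^{1/n}\in I$ for some $n\ge N_0$;
\item for some $N\ge N_0$, at least $\epsilon_NN$ integers $n\in[N/2,N]$ satisfy $|\cos n\phi|<2^{-n}$.
\end{itemize}
Each defines an open set of $\phi$. The first set is dense, because $|\cos n\phi|$ takes all values in $[0,1]$ on any interval of length $\pi/n$. The second contains every $\phi=\pi a/(2k)$ with $a$ odd, for then $\cos n\phi=0$ at all odd multiples of $k$. So it is dense too.

By Baire's theorem, some small $\phi$ with $\phi/\pi$ irrational satisfies both conditions for all $I$ and $N_0$. Irrationality gives the first assertion, and Theorem \ref{algthm} gives the other two.
\end{proof}

\end{document}
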